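\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{braket}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\affY}{\hat{\mathbf{Y}}}
\newcommand{\finY}{\mathbf{Y}}
\newcommand{\finH}{\mathbf{H}}
\newcommand{\fraksl}{\mathfrak{sl}}
\newcommand{\affsl}{\hat{\mathfrak{sl}}_N}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\uc}{\underline{c}}

\title{A short proof of the affine Yangian action\\ on higher level Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

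\begin{abstract}
We give a short proof of Kodera's theorem that Uglov's Yangian action on a higher level Fock space extends to the affine Yangian of type A.
It rests on a closed formula for the degree one Cartan generators in the standard basis, from which the symmetry under rotation of the Dynkin diagram can be read off.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the construction of the Fock representations of the affine Yangian $\affY$ of type A, an algebra defined by Guay \cite{G}.
For $\uc \in \bbZ^L$, the level $L$ Fock space $F(\uc)$ is a module over the affine Lie algebra $\affsl$.
Uglov \cite{U2} made it a module over the Yangian $\finY$ of $\fraksl_N$ as well, by taking a limit of actions on finite wedge spaces.
His action depends on complex parameters $t, \hbar, \nu(1), \ldots, \nu(L)$.

In the $q$-deformed setting, the two corresponding actions come from the quantum toroidal algebra.
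This was shown by Varagnolo-Vasserot \cite{VV} and Saito-Takemura-Uglov \cite{STU} at level $1$, and by Takemura-Uglov \cite{TU} in general.
Kodera obtained the Yangian version, first at level $1$ through quiver varieties \cite{K1} and then at every level \cite{K2}.
We reprove his theorem for all values of the parameters.

\begin{thm}[Theorem \ref{thm:main}]
Let $N \geq 3$ and $\beta = t/2 - N\hbar/4 + \hbar/2$.
There is a unique action of $\affY = \mathbf{Y}_{\hbar,\beta}(\affsl)$ on $F(\uc)$ which restricts to the given actions of $\affsl$ and $\finY$.
\end{thm}

As in \cite{VV, STU, TU, G, K2}, the generators at the affine node are obtained by conjugating with a shift operator $T$.
The difficulty is to show that $T$ rotates the Yangian generators on the Fock space.
The proof in \cite{K2} starts from Guay's rotation lemma for modules over the degenerate double affine Hecke algebra and from Uglov's stability theorem.
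It then shows that two kinds of extra factors can be appended to a wedge, by degree estimates and a case by case cancellation of error terms.

We replace all of these steps by one calculation with two particles.
It gives the formula (\ref{eq:Theta}) for the element $H_{i,1} - \frac{\hbar}{2}H_{i,0}^2$ on a finite wedge.
The formula makes sense unchanged on a semi-infinite wedge, and it is invariant under $T$ up to an explicit multiple of $H_{i,0}$.
The existence of Uglov's limit, the rotation property and the value of $\beta$ all follow from it.
The only results we quote are those needed to define the actions.

The calculation has a precursor in Uglov's paper \cite{U1}, where, for $N=2$ and $L=1$, the generators $J(X)$ are written on wedges as sums of terms moving two factors toward each other.
The use of $H_{i,1} - \frac{\hbar}{2}H_{i,0}^2$ as a generator is standard; see Levendorskii \cite{L} and Guay-Nakajima-Wendlandt \cite{GNW}.

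Section \ref{sec:Yangian} contains the definitions of the algebras, a gluing criterion and the Drinfeld functor.
Section \ref{sec:Fock} describes the Fock spaces and the two actions on them.
The formula and the main theorem are proved in Section \ref{sec:action}.

\section{Affine Yangian and Drinfeld functor}\label{sec:Yangian}

\subsection{Affine Yangian}

Let $N \geq 3$ and let $(a_{ij})_{i,j \in \bbZ/N\bbZ}$ be the Cartan matrix of $\affsl$.
Congruences are taken modulo $N$, and $\{A,B\} = AB+BA$.
For $\hbar, \beta \in \bbC$ set $\kappa = \beta - \hbar/2$ and
\[
	\kappa_{1,0} = \kappa_{0,N-1} = \kappa, \qquad \kappa_{0,1} = \kappa_{N-1,0} = -\kappa, \qquad \kappa_{ij} = 0 \text{ otherwise.}
\]
The following is the presentation of \cite[Definition 2.1]{K2} in condensed form.

\begin{dfn}
The affine Yangian $\affY = \mathbf{Y}_{\hbar,\beta}(\affsl)$ has generators $X_{i,r}^{\pm}, H_{i,r}$ ($i \in \bbZ/N\bbZ$, $r \geq 0$) and relations
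\begin{gather}
	[H_{i,r}, H_{j,s}] = 0, \quad [X_{i,r}^+, X_{j,s}^-] = \delta_{ij} H_{i,r+s}, \quad [H_{i,0}, X_{j,s}^{\pm}] = \pm a_{ij} X_{j,s}^{\pm}, \label{eq:R1} \\
	[A_{i,r+1}, X_{j,s}^{\pm}] - [A_{i,r}, X_{j,s+1}^{\pm}] = \pm \frac{\hbar}{2} a_{ij} \{A_{i,r}, X_{j,s}^{\pm}\} + \kappa_{ij} [A_{i,r}, X_{j,s}^{\pm}], \label{eq:R2} \\
	\sum_{w \in \frakS_{1-a_{ij}}} [X_{i,r_{w(1)}}^{\pm}, \ldots, [X_{i,r_{w(1-a_{ij})}}^{\pm}, X_{j,s}^{\pm}] \ldots ] = 0 \quad (i \neq j), \label{eq:R3}
\end{gather}
where $A$ stands for $H$ or $X^{\pm}$.
The Yangian $\finY$ is defined by the generators and relations with $i,j \in \{1, \ldots, N-1\}$.
\end{dfn}

Put $\tilde H_i = H_{i,1} - \frac{\hbar}{2} H_{i,0}^2$.
The relations give
\begin{equation}\label{eq:generate}
	X_{i,r}^{\pm} = \left( \pm \tfrac{1}{2} \ad \tilde H_i \right)^r X_{i,0}^{\pm}, \qquad H_{i,r} = [X_{i,r}^+, X_{i,0}^-].
\end{equation}
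Thus $\finY$ is generated by $X_{i,0}^{\pm}, H_{i,0}, \tilde H_i$ ($1 \leq i \leq N-1$).

To \emph{shift} the node $i$ by $\alpha_i \in \bbC$ means to replace $A_{i,r}$ by $\sum_{s} \binom{r}{s} \alpha_i^{r-s} A_{i,s}$ for $A = X^+, X^-, H$.
By the binomial theorem, shifts preserve (\ref{eq:R1}) and (\ref{eq:R3}), and they change $\kappa_{ij}$ in (\ref{eq:R2}) into $\kappa_{ij} + \alpha_i - \alpha_j$.
This change has no effect when $a_{ij} = 0$, since the relations then force the generators at $i$ and $j$ to commute.

The next lemma is a form of Guay's criterion \cite[(6.44)]{G}.
We include its proof.

\begin{lem}\label{lem:glue}
Let $F$ be a $\finY$-module.
Let $X_i^{\pm}, H_i, \Theta_i$ $(i \in \bbZ)$ and $T$ be operators on $F$, with $T$ invertible, such that
\begin{enumerate}
\item[\rm (i)] $X_{i,0}^{\pm}, H_{i,0}, \tilde H_i$ act by $X_i^{\pm}, H_i, \Theta_i$ for $1 \leq i \leq N-1$;
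\item[\rm (ii)] $T X_i^{\pm} T^{-1} = X_{i+1}^{\pm}$, $T H_i T^{-1} = H_{i+1}$ and $T \Theta_i T^{-1} = \Theta_{i+1} - \frac{\hbar}{2} H_{i+1}$;
\item[\rm (iii)] $X_{i+N}^{\pm} = X_i^{\pm}$, $H_{i+N} = H_i$ and $\Theta_{i+N} = \Theta_i - 2\kappa H_i$.
\end{enumerate}
Then the action extends to $\affY$, with $X_{0,0}^{\pm}, H_{0,0}, \tilde H_0$ acting by $X_0^{\pm}, H_0, \Theta_0 - \kappa H_0$.
\end{lem}

\begin{proof}
For $i \in \bbZ$ and $\alpha \in \bbC$, let $Z_i(\alpha)$ be the family of operators obtained from (\ref{eq:generate}) by substituting $X_i^{\pm}$ for $X_{i,0}^{\pm}$ and $\Theta_i + \alpha H_i$ for $\tilde H_i$.
The identities $[H_i, \Theta_i] = 0$, $[H_i, X_i^{\pm}] = \pm 2 X_i^{\pm}$ and $[X_i^+, X_i^-] = H_i$ hold for $i=1$, hence for all $i$ by (ii).
Therefore $Z_i(\alpha)$ is the shift of $Z_i(0)$ by $\alpha$.

By (i), the list $Z_1(0), \ldots, Z_{N-1}(0)$ gives the action of $\finY$.
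By (ii), we have $T Z_i(\alpha) T^{-1} = Z_{i+1}(\alpha - \hbar/2)$.
A common shift of all nodes preserves the relations, so the lists
\[
	Z_0(0), \ldots, Z_{N-2}(0) \qquad \text{and} \qquad Z_2(0), \ldots, Z_N(0)
\]
also satisfy the relations of $\finY$.

Assign to the node $0$ the family $Z_0(-\kappa)$, which equals $Z_N(\kappa)$ by (iii).
Shifting the node $0$ of the first list by $-\kappa$ gives the relations of $\affY$ among the nodes $0, \ldots, N-2$.
Shifting the node $N$ of the second list by $\kappa$ gives those among $2, \ldots, N-1, 0$.
Each defining relation involves at most two nodes and $N \geq 3$, so all of them hold.
\end{proof}

\subsection{Drinfeld functor}

The degenerate affine Hecke algebra $\finH$ is generated by $\bbC\frakS_n$ and commuting elements $u_1, \ldots, u_n$, with $s_k u_k - u_{k+1} s_k = -\hbar$ and $s_k u_j = u_j s_k$ for $j \neq k, k+1$.
Here $s_{kj}$ is the transposition of $k$ and $j$, and $s_k = s_{k,k+1}$.
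Put
\[
	y_k = u_k + \frac{\hbar}{2} \sum_{j \neq k} \sgn(j-k) s_{kj}.
\]
Let $V = \bbC^N$ have basis $v_1, \ldots, v_N$ and matrix units $E_{aa'}$.
We write $(X)_k$ for a matrix $X$ acting on the $k$-th factor of $V^{\otimes n}$.
For $i \in \bbZ$, define $f_i \colon \bbZ \to \bbZ$ by $f_i(p) = 1$ if $p \equiv i$, $f_i(p) = -1$ if $p \equiv i+1$, and $f_i(p) = 0$ otherwise.
The Cartan generators of Drinfeld's $J$-presentation of $\finY$ are
\begin{equation}\label{eq:J}
	J(H_i) = \tilde H_i + \frac{\hbar}{4} \sum_{1 \leq a < a' \leq N} \big( f_i(a) - f_i(a') \big) \{ E_{aa'}, E_{a'a} \}.
\end{equation}

\begin{thm}[\cite{D}]\label{thm:Drinfeld}
For a right $\finH$-module $M$, there is an action of $\finY$ on $M \otimes_{\bbC\frakS_n} V^{\otimes n}$ in which $\fraksl_N$ acts through $V^{\otimes n}$ and
\[
	J(H_i)(\xi \otimes \bv) = \sum_{k=1}^n \xi y_k \otimes (E_{ii} - E_{i+1,i+1})_k \bv \qquad (1 \leq i \leq N-1).
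\]
\end{thm}

\section{Higher level Fock spaces}\label{sec:Fock}

\subsection{Semi-infinite wedges}

Let $W = \bbC^L$ have basis $w_1, \ldots, w_L$, and let $U = \bbC[z^{\pm 1}] \otimes W \otimes V$.
We label the basis of $U$ by
\[
	e_{p,b} = z^m w_b v_a, \qquad p = a - Nm.
\]
A pair $(p,b) \in \bbZ \times \{1, \ldots, L\}$ is called the \emph{site} at position $p$ on the runner $b$.
Put $\Omega_p = e_{p,1} \wedge \cdots \wedge e_{p,L}$ and $\ket{p} = \Omega_p \wedge \Omega_{p-1} \wedge \cdots$.
The Fock space $F$ is the inductive limit of the spaces $\bigwedge U \wedge \ket{p}$ as $p \to -\infty$, along the maps $v \wedge \ket{p} \mapsto (v \wedge \Omega_p) \wedge \ket{p-1}$.

A \emph{configuration} is a set $S$ of sites which is either finite or semi-infinite.
The latter means that $S$ contains all sites with $p \ll 0$ and none with $p \gg 0$.
Elements of $S$ are called \emph{beads}, and other sites are called \emph{vacant}.
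Let $e_S$ be the wedge of the $e_{p,b}$ with $(p,b) \in S$, ordered by decreasing $p$ and then by increasing $b$.
Finite configurations give a basis of $\bigwedge U$, and semi-infinite ones give a basis of $F$.

For finite $S$, let $c_b$ be the number of beads on the runner $b$.
For semi-infinite $S$, define $c_b$ by
\[
	\#\{ p > -k \mid (p,b) \in S \} = c_b + k \qquad (k \gg 0).
\]
The beads on the runner $b$ then lie at the positions $c_b + \lambda^{(b)}_x - x + 1$ ($x \geq 1$) for a partition $\lambda^{(b)}$.
The level $L$ Fock space $F(\uc)$ is the span of the semi-infinite $e_S$ with $(c_1, \ldots, c_L) = \uc$.
We have $F = \bigoplus_{\uc} F(\uc)$.

\begin{rem}
In \cite{U2, K2}, the $NL$ vectors $z^m w_b v_a$ with a given $m$ are listed in another order.
This only changes the transition maps between the stages $\ket{-Nm}$ by a sign.
Hence our $F(\uc)$, with the two actions below, is the space considered there, and the standard bases agree up to sign.
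\end{rem}

\subsection{Action of the affine Lie algebra}

Let $\chi_S$ be the indicator function of a configuration $S$.
The function
\[
	\eta_S(p,b) = \chi_S(p,b) - \chi_S(p+1,b)
\]
has finite support.
For $i \in \bbZ$, define operators on both $\bigwedge U$ and $F$ as follows.
\begin{itemize}
\item $X_i^- e_S$ is the sum, over the sites with $p \equiv i$ and $\eta_S(p,b) = 1$, of the wedges obtained by replacing the factor $e_{p,b}$ by $e_{p+1,b}$.
\item $X_i^+ e_S$ is the sum, over the sites with $p \equiv i$ and $\eta_S(p,b) = -1$, of the wedges obtained by replacing the factor $e_{p+1,b}$ by $e_{p,b}$.
\item $H_i e_S = \sum_{p \equiv i} \sum_{b} \eta_S(p,b) \, e_S$.
\end{itemize}
These are the Chevalley generators of the usual action of $\affsl$, which is induced by the action of $\fraksl_N[z^{\pm 1}]$ on $U$ and has level $L$ on $F$.
On $F$, the two kinds of sites above correspond to the addable and the removable $i$-cells of $(\lambda^{(1)}, \ldots, \lambda^{(L)})$.

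\subsection{Action of the Yangian}

Fix $t, \nu(1), \ldots, \nu(L) \in \bbC$, and let $M_n = \bbC[z_1^{\pm 1}, \ldots, z_n^{\pm 1}] \otimes W^{\otimes n}$.
Let $K_{kj}$ exchange $z_k$ and $z_j$, and let $P_{kj}$ exchange the $k$-th and $j$-th factors of $W^{\otimes n}$.
On $w_{b_1} \otimes \cdots \otimes w_{b_n}$, let $\nu_k$ act by $\nu(b_k)$, and let $R_{kj}$ act by $P_{kj}$, $1/2$ or $0$ according as $b_k > b_j$, $b_k = b_j$ or $b_k < b_j$.
For $k \neq j$ put
\[
	\theta_{kj} = \frac{z_j}{z_k - z_j} (1 - K_{kj}) P_{kj} + R_{kj}.
\]

\begin{prop}[{\cite[Proposition 2.8]{U2}, in the conventions of \cite{K2}}]\label{prop:Dunkl}
The space $M_n$ is a right $\finH$-module, on which $s_{kj}$ acts by $-K_{kj} P_{kj}$ and $u_k$ acts by
\[
	-t z_k \frac{\partial}{\partial z_k} + \hbar \bigg( \nu_k + \frac{n}{2L} - \frac{1}{2} + \sum_{j > k} \theta_{kj} - \sum_{j < k} \theta_{jk} \bigg).
\]
\end{prop}

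Since $M_n \otimes_{\bbC\frakS_n} V^{\otimes n} = \bigwedge^n U$, Theorem \ref{thm:Drinfeld} makes $\bigwedge U$ a $\finY$-module.

Define $\pi_m \colon F \to \bigwedge U$ as follows.
If $S$ contains all sites with $p \leq -Nm$, then $\pi_m$ deletes these factors from $e_S$.
Otherwise $\pi_m e_S = 0$.
Every $v \in F$ satisfies $v = \pi_m v \wedge \ket{-Nm}$ for $m \gg 0$.
Uglov's action of $X \in \finY$ on $v \in F$ is
\begin{equation}\label{eq:limit}
	Xv = (X \pi_m v) \wedge \ket{-Nm} \qquad (m \gg 0).
\end{equation}
That this is well defined is proved in \cite{U2}.
We will not assume it, as it is part of Proposition \ref{prop:limit} below.

\section{Affine Yangian action on the Fock spaces}\label{sec:action}

\subsection{Main theorem}

Let $S$ be a configuration.
Put
\[
	\ell_S(p,b) = \#\{ p' > p \mid (p',b) \in S \}, \qquad \gamma_S(b) = \nu(b) + \frac{1}{2L} \sum_{b'=1}^L (c_{b'} - c_b),
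\]
and for $i \in \bbZ$ put
\[
	g_{i,S}(p,b) = \frac{t(p-i)}{N} + \hbar \left( \ell_S(p,b) + \gamma_S(b) + \frac{2i - N - 2}{4} \right).
\]

\begin{dfn}
A \emph{squeeze} $\sigma$ of $S$ consists of two beads $(q,b), (p,b')$ and an integer $r$ such that
\begin{equation}\label{eq:squeeze}
	0 \leq Nr < p - q, \qquad b > b' \text{ if } r = 0,
\end{equation}
and such that the sites $(q+Nr, b')$ and $(p-Nr, b)$ are vacant.
We write $e_S^{\sigma}$ for the wedge obtained from $e_S$ by replacing $e_{q,b}$ by $e_{q+Nr,b'}$ and $e_{p,b'}$ by $e_{p-Nr,b}$.
\end{dfn}

A configuration has only finitely many squeezes.
Indeed, suppose that all vacant sites have position greater than $p_0$ and all beads have position at most $p_1$.
Then $q + p = (q+Nr) + (p-Nr) > 2p_0$, so that $2p_0 - p_1 < q < p \leq p_1$.
Thus for every $i \in \bbZ$ the formula
\begin{equation}\label{eq:Theta}
	\Theta_i e_S = \sum_{p \equiv i} \sum_{b} \eta_S(p,b) \, g_{i,S}(p,b) \, e_S + \hbar \sum_{\sigma} \big( f_i(q) - f_i(p) \big) e_S^{\sigma}
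\end{equation}
defines an operator on both $\bigwedge U$ and $F$.
In the second sum, $\sigma$ runs over the squeezes of $S$, and $q < p$ are the positions of its two beads.

\begin{lem}\label{lem:key}
For $1 \leq i \leq N-1$, the element $\tilde H_i$ acts on $\bigwedge^n U$ by $\Theta_i$.
\end{lem}

We postpone the calculation to Subsection \ref{subsec:proof} and first draw the consequences.

\begin{prop}\label{prop:limit}
The formula (\ref{eq:limit}) defines an action of $\finY$ on $F$.
For $1 \leq i \leq N-1$, the elements $X_{i,0}^{\pm}, H_{i,0}, \tilde H_i$ act by $X_i^{\pm}, H_i, \Theta_i$.
\end{prop}

\begin{proof}
Let $A$ be one of $X_i^{\pm}, H_i, \Theta_i$ with $1 \leq i \leq N-1$.
We claim that for each $v \in F$,
\begin{equation}\label{eq:stable}
	A \pi_m v = \pi_m A v \qquad (m \gg 0).
\end{equation}
We may take $v = e_S$.
Let $S'$ consist of the beads of $S$ with $p > -Nm$, where $m$ is large.
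The functions $\eta_{S'}$ and $\eta_S$ differ only at the position $-Nm$, which is not congruent to $i$.
We have $\ell_{S'} = \ell_S$ on the support of $\eta_S$, and $\gamma_{S'} = \gamma_S$ because every $c_b$ changes by the same amount $Nm$.
Finally, the new sites of a squeeze have positions in the interval $[q,p]$, and $S$ has finitely many squeezes, so $S'$ and $S$ have the same squeezes.
Hence the formulas for $A e_{S'}$ and $A e_S$ agree term by term, which proves the claim.

The property (\ref{eq:stable}) passes to linear combinations and products.
So every noncommutative polynomial $A$ in these operators satisfies $Av = (A \pi_m v) \wedge \ket{-Nm}$ for $m \gg 0$.
By Lemma \ref{lem:key}, the operator $A$ on the right is the action of the same polynomial in $X_{i,0}^{\pm}, H_{i,0}, \tilde H_i$.
As these elements generate $\finY$, the proposition follows.
\end{proof}

\begin{thm}\label{thm:main}
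Let $\beta = t/2 - N\hbar/4 + \hbar/2$.
For every $\uc \in \bbZ^L$, there is a unique action of $\affY$ on $F(\uc)$ which restricts to the given actions of $\affsl$ and $\finY$.
\end{thm}

\begin{proof}
We apply Lemma \ref{lem:glue} to $F$.
Condition (i) is Proposition \ref{prop:limit}.

Let $S+1$ be the translate of $S$ by $(p,b) \mapsto (p+1,b)$, and define $T e_S = e_{S+1}$.
Translation preserves the order of the factors.
It carries $\eta_S$, $\ell_S$, $\gamma_S$ and the squeezes of $S$ to those of $S+1$, and it carries $f_i$ to $f_{i+1}$.
In particular
\[
	g_{i+1,S+1}(p+1,b) = g_{i,S}(p,b) + \frac{\hbar}{2},
\]
and (ii) follows.
Condition (iii) holds because $f_{i+N} = f_i$ and
\[
	g_{i+N,S} = g_{i,S} - t + \frac{N\hbar}{2} = g_{i,S} - 2\kappa.
\]
Thus $\affY$ acts on $F$, extending both actions.
The operators $X_i^{\pm}, H_i, \Theta_i$ do not change any $c_b$, so each $F(\uc)$ is a submodule.

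For uniqueness, take $A = H$, $(i,j) = (1,0)$ and $r = 0$ in (\ref{eq:R2}).
This expresses $X_{0,s+1}^{\pm}$ through $H_{1,0}$, $H_{1,1}$ and $X_{0,s}^{\pm}$.
Hence $\affY$ is generated by $X_{0,0}^{\pm}$ and the image of $\finY$.
\end{proof}

By uniqueness, this is the module constructed in \cite{K2}.

\subsection{Proof of Lemma \ref{lem:key}}\label{subsec:proof}

Fix $1 \leq i \leq N-1$ and write $f = f_i$.
Let $S$ have the beads $(p_k, b_k)$, $1 \leq k \leq n$, where $p_k = a_k - Nm_k$ and $1 \leq a_k \leq N$.
Then $f(p_k) = f(a_k)$, and $e_S = \xi \otimes \bv$ with
\[
	\xi = z_1^{m_1} \cdots z_n^{m_n} \otimes w_{b_1} \otimes \cdots \otimes w_{b_n}, \qquad \bv = v_{a_1} \otimes \cdots \otimes v_{a_n}.
\]
As an operator on $M_n$, the symbol $s_{kj}$ means $-K_{kj} P_{kj}$.

\medskip
\noindent\textbf{Step 1: reduction to pairs of beads.}
Since $R_{kj} + R_{jk} = P_{kj}$, we have
\begin{equation}\label{eq:skew}
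	\theta_{kj} + \theta_{jk} = -(1 - K_{kj}) P_{kj} + P_{kj} = -s_{kj}.
\end{equation}
So $\theta_{kj} + \frac{1}{2} s_{kj}$ is antisymmetric in $k$ and $j$, and Proposition \ref{prop:Dunkl} gives
\[
	\xi y_k = \bigg( -t m_k + \hbar \Big( \nu(b_k) + \frac{n}{2L} - \frac{1}{2} \Big) + \hbar \sum_{j \neq k} \Big( \theta_{kj} + \frac{1}{2} s_{kj} \Big) \bigg) \xi.
\]
For the quadratic term in (\ref{eq:J}), we use
\[
	\{ E_{aa'}, E_{a'a} \} \bv = \sum_k (E_{aa} + E_{a'a'})_k \bv + 2 \sum_{a_k = a,\ a_j = a'} s_{kj} \bv \qquad (a \neq a')
\]
and
\[
	\sum_{a'=1}^N \sgn(a' - a) \big( f(a) - f(a') \big) = \big( N - 2i + 2f(a) \big) f(a) \qquad (1 \leq a \leq N).
\]
Both sides of the last identity vanish unless $a = i$ or $a = i+1$, where they equal $2 + (N-2i)$ and $2 - (N-2i)$ respectively.
Combining these formulas with (\ref{eq:J}), Theorem \ref{thm:Drinfeld} and $\xi \otimes s_{kj} \bv = (s_{kj} \xi) \otimes \bv$, we obtain
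\begin{equation}\label{eq:pairs}
\begin{split}
	\tilde H_i e_S ={}& \sum_k f(p_k) \bigg( -t m_k + \hbar \Big( \nu(b_k) + \frac{n}{2L} - \frac{1}{2} + \frac{2i - N - 2f(p_k)}{4} \Big) \bigg) e_S \\
	&+ \hbar \sum_{\{k,j\}} \big( f(p_k) - f(p_j) \big) (B_{kj} \xi) \otimes \bv.
\end{split}
\end{equation}
Here the second sum is over unordered pairs with $a_k \neq a_j$, and
\[
	B_{kj} = \begin{cases} \theta_{kj} & \text{if } a_k < a_j, \\ \theta_{kj} + s_{kj} & \text{if } a_k > a_j. \end{cases}
\]
By (\ref{eq:skew}) we have $B_{kj} = -B_{jk}$, so each pair may be ordered as we like.

\medskip
\noindent\textbf{Step 2: one pair of beads.}
Order the pair so that $(p_k, b_k) = (q,b)$ and $(p_j, b_j) = (p,b')$ with $q < p$.
Put $d = m_k - m_j$ and $x = z_j/z_k$.
Then $p - q = Nd + a_j - a_k$, so $d \geq 0$, and $d \geq 1$ if $a_k > a_j$.
Since $K_{kj} \xi = x^d \xi$, we have
\[
	\theta_{kj} \xi = R_{kj} \xi + (x + x^2 + \cdots + x^d) P_{kj} \xi, \qquad s_{kj} \xi = -x^d P_{kj} \xi.
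\]
If $a_k < a_j$, the condition $r \leq d$ is equivalent to $Nr < p-q$.
If $a_k > a_j$, the term $s_{kj} \xi$ cancels the last power of $x$, and the condition $r \leq d-1$ is equivalent to $Nr < p-q$.
In both cases,
\[
	B_{kj} \xi = R_{kj} \xi + \sum_{0 < Nr < p-q} x^r P_{kj} \xi = \frac{1}{2} \delta_{bb'} \, \xi + \sum_{r \text{ as in (\ref{eq:squeeze})}} x^r P_{kj} \xi.
\]
The vector $(x^r P_{kj} \xi) \otimes \bv$ is $e_S$ with $e_{q,b}$ replaced by $e_{q+Nr,b'}$ and $e_{p,b'}$ by $e_{p-Nr,b}$.
By (\ref{eq:squeeze}), neither new site is one of the two old sites, so this wedge vanishes unless both new sites are vacant.
These terms therefore give the sum over squeezes in (\ref{eq:Theta}).
The omitted pairs with $a_k = a_j$ do not matter, since $f(q) = f(p)$ for them.

\medskip
\noindent\textbf{Step 3: the diagonal terms.}
The terms $\frac{1}{2} \delta_{bb'} \xi$ contribute the scalar $\frac{\hbar}{2} (f(q) - f(p))$ for each pair of beads at positions $q < p$ on the same runner.
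A bead $(p,b)$ has $\ell_S(p,b)$ beads above it on its runner and $c_b - 1 - \ell_S(p,b)$ below it.
Its share of these contributions is thus
\[
	\hbar f(p) \left( \ell_S(p,b) - \frac{c_b}{2} + \frac{1}{2} \right).
\]
We add its term in the first line of (\ref{eq:pairs}) and use $n = c_1 + \cdots + c_L$.
The total for the bead $(p,b)$, with $p = a - Nm$, is
\[
	f(p) \bigg( -tm + \hbar \Big( \ell_S(p,b) + \gamma_S(b) + \frac{2i - N - 2f(p)}{4} \Big) \bigg).
\]
If $a = i$, then $-m = (p-i)/N$ and this is $g_{i,S}(p,b)$.
If $a = i+1$, then $-m = (p-1-i)/N$ and $\ell_S(p,b) = \ell_S(p-1,b) - 1$, so it is $-g_{i,S}(p-1,b)$.
Otherwise it is zero.
Summing over the beads gives
\[
	\sum_{p \equiv i} \sum_b \big( \chi_S(p,b) - \chi_S(p+1,b) \big) g_{i,S}(p,b),
\]
which is the coefficient in the first sum of (\ref{eq:Theta}).
This proves Lemma \ref{lem:key}. \qed

\end{document}
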